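# A geodesically complete Randall–Sundrum bounce and the bulk origin of its polymer structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a covariant five-dimensional action in which a flat Randall–Sundrum II brane, with positive tension and a spacelike extra dimension, obeys the Friedmann equation of Loop Quantum Cosmology exactly. The bulk metric is found in closed form. It extends across its Poincaré horizons to a spacetime in which every causal geodesic is complete. Closed branes are cyclic, with bounded bulk curvature. The polymer Hamiltonian follows from the symplectic structure of the action, and its lattice variable is a bulk volume. We also prove a sharp bound on the minimum brane density that assumes no symmetry.

---

Holography relates a Randall–Sundrum (RS) II braneworld [1] to a cut-off conformal field theory coupled to four-dimensional gravity [2]. The Big Bang is then a problem for two geometries at once. Resolving it requires a regular brane and also a regular bulk.

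Silva [3] applied the first law of thermodynamics to a corrected entropy–area relation on a flat brane of tension $\sigma$. After expanding in the cut-off, he obtained the equation of Loop Quantum Cosmology (LQC) [4],

$$H^2=\frac{8\pi G}{3}\rho\Big(1-\frac{\rho}{\rho_c}\Big),\tag{1}$$

with $\rho_c\approx2\sigma$. He then reconstructed a polymer Hamiltonian by the method of [5]. That argument supplies neither a bulk action nor a bulk metric, and it claims singularity resolution only for flat branes.

Several bounces have been derived from five-dimensional equations. Shtanov and Sahni obtain (1), but their extra dimension is timelike [6]. A charged bulk black hole gives a bounce [7], but the bulk is singular and the bounce lies behind an unstable Cauchy horizon [8]. The same horizon appears for RS bounces driven by a string cloud [9]. Other bulk fields and Gauss–Bonnet terms have also been tried [10]. Quasi-topological gravity gives a regular bulk and a de Sitter bounce for closed branes [11]. To our knowledge, no model with a spacelike extra dimension has produced (1) for general fluids together with a causally complete bulk.

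Our tool is the cuscuton, a scalar field with no local degree of freedom [12], which is known to produce bounces in four dimensions [13]. Afshordi and Giesel recently showed that an angular cuscuton reproduces (1) in a homogeneous four-dimensional universe [14]. We take from them the angle and the trigonometric form of the couplings. In a braneworld, however, the problem is inhomogeneous. The cuscuton stress diverges if the lapse vanishes anywhere in the bulk, and the bulk horizon may itself become singular.

We shall solve the five-dimensional equations exactly for flat and closed branes (Result 1) and prove causal geodesic completeness of the bulk in the flat case (Result 2). We then bound the density without symmetry (Result 3) and derive the polymer structure from the action (Result 4).

### *– Spacetime degrees of freedom in the bulk: an angular cuscuton*

The spacetime consists of two identical copies of a region $M$, glued along the brane $\partial M$. The brane has metric $q_{\mu\nu}$, outward normal $\nu$ and extrinsic curvature $\mathcal K_{\mu\nu}$. The action is

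$$S=2\int_M\!\sqrt{-g}\Big[\frac{R+12/\ell^2}{2\kappa^2}+m(\theta)|\nabla\theta|-V(\theta)\Big]+\int_{\partial M}\!\sqrt{-q}\Big[\frac{2\mathcal K}{\kappa^2}-\sigma+\mathcal L_m\Big],\tag{2}$$

with the RS relations $\sigma=6/(\kappa^2\ell)$ and $8\pi G=\kappa^2/\ell$. The field $\theta$ is an angle of period $\pi$, $|\nabla\theta|=\sqrt{-\nabla_A\theta\nabla^A\theta}$, and

$$m=-m_0\sin^2\theta,\qquad V=-m_0h\sin^4\theta,\qquad m_0=\frac{3h(4+h^2\ell^2)}{2\kappa^2}.\tag{3}$$

The only new constant is $h>0$. We write $\lambda=h\ell$ and $\rho_c=3h^2/(8\pi G)=\lambda^2\sigma/2$. The value $\rho_c=2\sigma$ of [3] corresponds to $h=2/\ell$.

Where $\theta\equiv0$, the new terms and their first variations vanish, and the RS II model is recovered. Elsewhere we take $\nabla\theta$ timelike and call the level sets of $\theta$ *leaves*. Let $u_A=-\nabla_A\theta/|\nabla\theta|$ and $\gamma_{AB}=g_{AB}+u_Au_B$. The bulk equations are

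$$G_{AB}-\frac{6}{\ell^2}g_{AB}=\kappa^2\big(m|\nabla\theta|\gamma_{AB}-Vg_{AB}\big),\qquad m\nabla_Au^A=-V',\tag{4}$$

and the brane conditions are

$$\mathcal K_{\mu\nu}-\mathcal Kq_{\mu\nu}=\frac{\kappa^2}{2}(T_{\mu\nu}-\sigma q_{\mu\nu}),\qquad \nu\cdot u=0 .\tag{5}$$

Define

$$H(\theta)=-h\sin\theta\cos\theta,\qquad \frac1{L(\theta)}=\frac1\ell\Big(1+\frac{\rho_c}{\sigma}\sin^2\theta\Big).\tag{6}$$

Substitution gives

$$\Big(\frac1L\Big)'=-\lambda H,\qquad \kappa^2m=-3\Big(H'+\frac\lambda L\Big),\qquad \kappa^2V=6\Big(\frac1{\ell^2}+H^2-\frac1{L^2}\Big).\tag{7}$$

These identities imply $V'=-4Hm$. The scalar equation is therefore the constraint $\nabla_Au^A=4H(\theta)$, so each leaf has constant mean curvature, as usual for a cuscuton [12, 15]. At isolated zeros of $m$, this constraint and $\nu\cdot u=0$ hold by continuity.

### *– Cosmology and the bounce on the brane*

Let the brane have spatial curvature $k=0$ or $1$. It carries a fluid with $\rho>0$ and a smooth equation of state $p(\rho)$ satisfying

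$$w_1\le p/\rho\le w_2,\qquad w_1>-\tfrac13.\tag{8}$$

This includes any mixture of dust, radiation and stiff matter. Put

$$b=\frac{\kappa^2}{6}(\sigma+\rho),\qquad c=\frac{\kappa^2}{2}(\rho+p).\tag{9}$$

We first solve the system

$$\dot a=H(\theta)a,\qquad \dot\rho=-3H(\rho+p),\qquad \lambda\dot\theta=L\Big(bc-\frac k{a^2}\Big),\tag{10}$$

$$b^2-\frac k{a^2}=\frac1{L^2},\tag{11}$$

and then construct its bulk. The constraint (11) is preserved: since $\dot b=-Hc$, both sides have derivative $-2H(bc-k/a^2)$.

For $k=0$, Eq. (11) says $\rho=\rho_c\sin^2\theta$, which with (6) is exactly (1). Moreover,

$$\frac{d}{dt}(-\cot\theta)=\frac{3h}{2}\Big(1+\frac p\rho\Big).\tag{12}$$

Thus $\theta$ increases from $0$ to $\pi$ as $t$ runs over $\mathbb R$. We place the bounce $\theta=\pi/2$ at $t=0$, with $a(0)=1$.

For $k=1$, let $\Phi(a)=b^2-a^{-2}$, with $\rho(a)$ fixed by the conservation law. By (8), $\rho a^2\to\infty$ as $a\to0$ and $\rho a^2\to0$ as $a\to\infty$. Hence $\Phi\to\infty$ as $a\to0$, and $\Phi<\ell^{-2}$ for large $a$. Wherever $\Phi\ge\ell^{-2}$,

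$$\frac1{a^2}\le\frac{\rho(2\sigma+\rho)}{\sigma^2\ell^2}<\frac{3(\sigma+\rho)(\rho+p)}{\sigma^2\ell^2}=bc,$$

so that $a\,d\Phi/da=-2(bc-a^{-2})<0$. Eq. (11) therefore determines $a$ as a smooth, positive, $\pi$-periodic function of $\theta$. The rate $\dot\theta$ is positive and periodic too, so the universe is cyclic. It obeys (1) with $\rho$ replaced by $\varrho=\rho_c\sin^2\theta$, where

$$\varrho\Big(1+\frac{\varrho}{2\sigma}\Big)=\rho\Big(1+\frac{\rho}{2\sigma}\Big)-\frac{3}{8\pi Ga^2}.\tag{13}$$

To build the bulk, use Cartesian coordinates $x^a$ on a region of $\mathbb R^4$:

- For $k=0$, take the half-space $x^a=(z,\mathbf x)$, $z\ge0$, and set $\xi=1$, $\zeta=z$.
- For $k=1$, take the ball $r\le1$, and set $\xi=(1+r^2)/2$, $\zeta=(1-r^2)/2$.

The metric is

$$g=\frac{-n^2dt^2+\delta_{ab}dx^adx^b}{\omega^2},\qquad \omega=\frac\xi a+b\,\zeta,\qquad n=\frac\xi a+c\,\zeta,\tag{14}$$

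with $\theta=\theta(t)$. It is of Stephani type; related shear-free metrics occur in four-dimensional cuscuton theory [16]. On the brane, $\zeta=0$ and $\xi=1$, so the induced metric is FLRW with scale factor $a$.

The lapse $N=n/\omega$ lies between $1$ and $c/b$. It is therefore positive throughout the bulk, because $\rho+p>0$.

We now verify the field equations. Since $\dot\omega=-Hn$, the leaves have extrinsic curvature $H\gamma_{ab}$, and the scalar equation holds. For linear combinations of $\xi$ and $\zeta$, whose Hessians are pure trace, define

$$\langle f,\tilde f\rangle=\partial f\cdot\partial\tilde f-\tfrac14\big(f\,\partial^2\tilde f+\tilde f\,\partial^2f\big).$$

Then $\langle\zeta,\zeta\rangle=1$, $\langle\xi,\xi\rangle=-k$ and $\langle\xi,\zeta\rangle=0$. The conformal transformation rules show that $\gamma=\omega^{-2}\delta$ has sectional curvature $-\langle\omega,\omega\rangle=-1/L^2$. They also give

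$$D_aD_bN=\big(\langle\omega,\omega\rangle N-\langle\omega,n\rangle\big)\gamma_{ab}=\Big(\frac N{L^2}-\frac{\lambda\dot\theta}{L}\Big)\gamma_{ab},\tag{15}$$

where we used (10) and (11). The Gauss, Codazzi and Ricci equations yield

$$\begin{aligned}R_{abcd}&=(H^2-L^{-2})(\gamma_{ac}\gamma_{bd}-\gamma_{ad}\gamma_{bc}),\qquad R_{abcu}=0,\\ R_{aubu}&=\frac{D_aD_bN}{N}-\Big(\frac{\dot H}{N}+H^2\Big)\gamma_{ab}=(L^{-2}-H^2-Q)\gamma_{ab},\end{aligned}\tag{16}$$

with $Q=(H'+\lambda/L)\dot\theta/N$. Hence

$$G_{AB}=-6(H^2-L^{-2})g_{AB}-3Q\gamma_{AB}.$$

By (7) and $|\nabla\theta|=\dot\theta/N$, this is (4).

On the brane, $\nu\cdot u=0$ and

$$\mathcal K^i{}_j=b\,\delta^i_j,\qquad \mathcal K^t{}_t=\nu(\ln N)=b-c.\tag{17}$$

The two junction conditions in (5) then reduce to the definitions (9).

The curvature is bounded. Indeed, $\dot\theta\le Lbc/\lambda$ and $1/N\le\max(1,b/c)$, so

$$0<\frac{\dot\theta}{N}\le\frac{Lb}{\lambda}\max(b,c),\tag{18}$$

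and $b$, $c$, $L$ are bounded along the solution. The leaves are complete, and $N$ and $H$ are bounded, so the leaves are Cauchy surfaces. Finally, $a$ has a positive minimum, which makes the brane causally geodesically complete. We have shown:

> **Result 1.** *For $k=0,1$ and every fluid obeying (8), the metric (14) solves (4) and (5) for all $t$. It is globally hyperbolic, its bulk curvature in the frame of the leaves is uniformly bounded, and the brane is causally geodesically complete. A flat brane obeys (1) exactly and bounces once, at $\rho=\rho_c$. A closed brane is cyclic.*

In particular, the brane crosses no Cauchy horizon, so the instability mechanism of [8] is absent.

The same construction realizes other Friedmann laws. Multiply the right-hand side of (1) by $\Gamma(\rho)^2$, with $\Gamma$ smooth and positive on $[0,\rho_c]$. Replace $H$ by $\Gamma H$ and $\lambda$ by $\lambda/\Gamma$, evaluating $\Gamma$ at $\rho_c\sin^2\theta$. The first identity in (7) survives, and we use the other two to define $m$ and $V$. The verification of (14) for $k=0$ is unchanged. This covers the equation found in [3] before its Taylor expansion, which for phase $\pi/2$ and $G=1$ is

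$$H^2=\frac{4\pi}{A_l}\sin\Big[\frac{2A_l}{3}\rho\Big(1+\frac{\rho}{2\sigma}\Big)\Big].$$

Here $A_l$ is the cut-off area of [3], and $\rho_c$ is the first positive zero. From now on we return to (3).

### *– Singularity avoidance in the bulk*

Bounded curvature invariants do not exclude a singularity. Even in the static RS model, geodesics reach the Poincaré horizon at finite affine parameter, and perturbations can make that horizon singular [17]. We now show that the flat bounce leaves it regular. We treat the future; the past follows by time reversal. Below, $C$ denotes a positive constant, and $\asymp$ means equality up to factors bounded above and below.

*Late times.* Eqs. (8) and (12) give $tH\le\beta=2/[3(1+w_1)]<1$ for $t>0$, and $H\asymp1/t$ for large $t$. Define

$$\eta=\int_0^t\frac{dt}{a},\qquad \chi=\lambda(\theta-\pi)<0 .$$

Using $d(t/a)/dt=(1-tH)/a$, we find

$$a\to\infty,\qquad \eta\asymp\frac ta\to\infty,\qquad |\chi|\asymp\frac1t,\qquad \dot\chi=c\asymp\frac1{t^2}.\tag{19}$$

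Since $n=1/a+\dot\chi z$, the numerator of (14) is Minkowski space in an accelerated frame of rapidity $\chi$. Inertial coordinates are

$$T=T_b+z\sinh\chi,\qquad Z=Z_b+z\cosh\chi,\qquad (\dot T_b,\dot Z_b)=\frac{(\cosh\chi,\sinh\chi)}{a}.\tag{20}$$

They map $M$ one-to-one onto the whole region to the right of the curve $(T_b,Z_b)$. To see this, fix a point $(T,Z)$ in that region. The function $(T-T_b)\cosh\chi-(Z-Z_b)\sinh\chi$ runs from $+\infty$ to $-\infty$ as $t$ increases. Its derivative at any zero is $-n<0$, so it has exactly one zero.

From $d\omega=-Hn\,dt+dz/L$ we obtain

$$\partial_T\omega=-H\cosh\chi-\frac{\sinh\chi}{L},\qquad \partial_Z\omega=\frac{\cosh\chi}{L}+H\sinh\chi.\tag{21}$$

Both are analytic functions of $\chi$ alone. By (6),

$$\ell H=-\chi+O(\chi^3),\qquad \ell/L=1+\tfrac12\chi^2+O(\chi^4).$$

The leading terms in (21) cancel, and the gradient of $\psi=\ell\omega-Z$ is $O(\chi^3)$.

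Along the brane, $\dot\psi=O(t^{-3}/a)$ is integrable. We choose the origin of $Z$ so that $\psi\to0$ there, which also gives $Z_b\to0$. Since $|\partial\chi|\le C\dot\chi/n\le Ca/t^2$, derivatives in the inertial coordinates satisfy

$$\psi=O\big(t^{-3}(\eta+z)\big),\qquad \partial\psi=O(t^{-3}),\qquad \partial^2\psi=O(t^{-3}/\eta).\tag{22}$$

*The extension.* We have $g=(1+\psi/Z)^{-2}g_{AdS}$, where $g_{AdS}$ is the Poincaré metric in $(T,Z,\mathbf x)$. It is smooth across its future horizon $s=0$ in the embedding coordinates $(s,U,\mathbf y)$ defined by

$$Z=\frac1s,\qquad \mathbf x=\frac{\mathbf y}{s},\qquad T=\frac{\sqrt{1+\mathbf y^2+sU}}{s}.\tag{23}$$

Let $s\to0^+$ with $U$ and $\mathbf y$ bounded. Then $T\asymp1/s$, and $T\le T_b$ forces $t\to\infty$. Also $z=O(1/s)$ and $T_b=T+z|\sinh\chi|$, so $\eta\asymp1/s$.

The first and second derivatives of (23) are $O(s^{-2})$ and $O(s^{-3})$. By (22), the function $s\psi$ and its derivatives of order at most two in $(s,U,\mathbf y)$ are therefore

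$$O(t^{-3}s^{-2})=O\big(t^{-1}a^{-2}\big)\to0 .$$

We attach the part of global $AdS_5$ lying to the future of this horizon, and set $\theta=\pi$ there. The resulting metric is $C^2$, so the Einstein equation holds across the horizon by continuity. In the new coordinates, $\partial\theta=O(1/a)$ and $mu^A=O(t^{-2}/s)$ both tend to zero. Hence the scalar equation acquires no surface term. We make this extension in both copies of $M$ and in both time directions.

*Geodesics.* On the doubled spacetime, replace $z$ by $|z|$ in $\omega$ and $n$. The metric is Lipschitz at the brane, and geodesics are $C^1$ solutions in Filippov's sense [18]. This includes curves that graze the brane or run along it.

Let $\mu=1$ for timelike and $\mu=0$ for null geodesics. With $t$ as parameter, the Hamiltonian is $n\varepsilon$, where $\varepsilon^2=p_z^2+\mathbf p^2+\mu^2/\omega^2$. Almost everywhere,

$$\dot\varepsilon=-p_z\partial_zn+\frac{\mu^2NH}{\omega^2\varepsilon},\qquad |\dot x^a|\le n,\qquad d\tau=\frac{n\,dt}{\omega^2\varepsilon},\tag{24}$$

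where $\tau$ is the affine parameter. At times when $z=0$, we have $p_z=0$ almost everywhere, so the jump in $\partial_zn$ does not contribute.

It follows that $|d\ln\varepsilon/dt|\le\dot\chi+N|H|$. A geodesic thus neither terminates nor escapes at finite $t$. At late times $N\le1$, and so $\varepsilon\le Ca$.

Suppose first that the geodesic meets the brane at arbitrarily late times. For a time $1/h$ after each meeting, (24) gives $|z|\le C/a$. Hence $\omega\le C/a$, while $n\ge1/a$, and $d\tau/dt\ge1/C$. The affine length is infinite.

Otherwise the geodesic eventually stays in one copy of $M$. In inertial coordinates, $\mathbf P$ is conserved and $E^2=P_Z^2+\mathbf P^2+\mu^2/\omega^2$, with

$$\frac{dE}{dT}=-\frac{\mu^2\partial_T\omega}{\omega^3E},\qquad \frac{dP_Z}{dT}=\frac{\mu^2\partial_Z\omega}{\omega^3E},\qquad d\tau=\frac{dT}{\omega^2E}.\tag{25}$$

Along a causal curve, $\dot T\asymp n$. Thus $T\to\infty$ and $|d\ln E/dt|\le CNt^{-3}$. Since $T\le T_b\le Ct$,

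$$E=E_\infty+O(T^{-2}),\qquad 0<E_\infty<\infty .$$

Also $\partial_Z\omega>0$ at late times, so $P_Z$ is nondecreasing. There are two cases.

- If $P_Z\le0$ forever, then $Z$ and $\omega$ are bounded above. By (25), the affine length is infinite.
- If $P_Z$ becomes positive, then $\omega\asymp Z\asymp T$. The mass-shell relation shows that the velocity is $\mathbf e+O(T^{-2})$, with $|\mathbf e|=1$ and $e_Z>0$. Hence $(Z,\mathbf x)=\mathbf eT+\text{const}+o(1)$, so $s\to0$ while $U$ and $\mathbf y$ converge.

In the last case the geodesic has an endpoint on the horizon and continues through it, because the metric is $C^2$. A future-directed causal curve cannot leave the attached region, and geodesics of $AdS_5$ are complete. Therefore:

> **Result 2.** *For every fluid obeying (8), the flat solution extends across its past and future Poincaré horizons, with a $C^2$ metric there, to regions of exact $AdS_5$. The extension solves the field equations. It is timelike and null geodesically complete in both time directions.*

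*Dropping the symmetry.* Consider now any solution with timelike $\nabla\theta$ and arbitrary brane matter. Suppose a leaf in $M$ is complete and diffeomorphic to $Y\times[0,\infty)$, with $Y\times\{0\}$ on the brane. Let $Y$ be closed, orientable and aspherical, for example a torus or a hyperbolic manifold.

Write the extrinsic curvature of the leaf as $H\gamma_{ab}+\Sigma_{ab}$, with $\Sigma$ traceless. The $uu$ component of (4), together with (7), gives

$$R_\gamma=-\frac{12}{L^2}+\Sigma_{ab}\Sigma^{ab}\ge-\frac{12}{L^2}.\tag{26}$$

By (5), the boundary of the leaf has outward mean curvature $3b$, now with $\rho=T_{\mu\nu}u^\mu u^\nu$. We claim that $\min b\le1/L$. The proof is the standard $\mu$-bubble comparison of Gromov [19].

Suppose instead that $\min b>1/L_1>1/L$. Choose a smooth proper function $d\ge0$, vanishing exactly on the boundary, with $|Dd|\le1$. On $\{d<d_0\}$ set

$$f=\frac3{L_1}\coth\frac{2(d_0-d)}{L_1},\qquad\text{so that}\qquad \tfrac43f^2-2|Df|\ge\frac{12}{L_1^2}.$$

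Take $d_0$ to be a regular value large enough that $f<3b$ on the boundary.

Among regions $\Omega$ containing a collar of the boundary, minimize the area of the inner boundary $\mathcal B$ plus $\int_\Omega f$. In dimension at most seven, a smooth minimizer with $\mathcal B$ in the interior exists under two barrier conditions [19]: $f$ is less than the boundary mean curvature, and $f\to\infty$ at $d=d_0$. Both hold here. The second variation and the Gauss equation give, for every $\phi\not\equiv0$,

$$\int_{\mathcal B}\big(2|\nabla\phi|^2+R_{\mathcal B}\phi^2\big)\ge\int_{\mathcal B}\big(R_\gamma+\tfrac43f^2-2|Df|\big)\phi^2>0.\tag{27}$$

The conformal Laplacian of $\mathcal B$ is therefore positive, so each component admits a metric of positive scalar curvature.

Such a closed orientable three-manifold is a connected sum of spherical space forms and copies of $S^2\times S^1$ [20]. Its fundamental group is virtually free and has no rational homology in degree three. Every map from it to the aspherical $Y$ thus has degree zero. But $\mathcal B$ is homologous to $Y$, a contradiction. By (6) and (9), we conclude:

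> **Result 3.** *On every complete leaf $Y\times[0,\infty)$, with $Y$ closed, orientable and aspherical,*
> $$\min_Y\rho\le\rho_c\sin^2\theta\le\rho_c .$$
> *The flat solution, taken on a torus, attains equality.*

When the density is constant on $Y$, this bounds the density itself. It applies to homogeneous branes with shear, dark radiation or negative spatial curvature, as long as such leaves exist.

### *– Polymer structures on the brane and their bulk origin*

Let a leaf have finite volume $\mathcal V$, counting both copies of $M$. We consider compact leaves, or variations with no contribution from the infinite end, such as those within (14) on a torus.

In the gauge $\theta=\theta(t)$, the cuscuton kinetic term in (2) is $\int dt\,m\mathcal V\dot\theta$. There is no corner term, because the leaves meet the brane orthogonally. The symplectic potential is

$$\Theta=\int\pi^{ab}\delta\gamma_{ab}+m\mathcal V\,\delta\theta+\Theta_m,\qquad \pi^{ab}=\frac{\sqrt\gamma}{2\kappa^2}\big(\Sigma^{ab}-3H\gamma^{ab}\big),\tag{28}$$

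where $\Theta_m$ belongs to the matter. The trace part of the first term is $-3H\delta\mathcal V/\kappa^2$. This is York's pairing of volume with mean curvature, which also appears in holography [21].

Drop the exact form $-\delta(3H\mathcal V/\kappa^2)$. By (7), $3H'/\kappa^2+m=-3\lambda/(\kappa^2L)$, and so

$$\Theta=\frac1{2\kappa^2}\int\!\sqrt\gamma\,\Sigma^{ab}\delta\gamma_{ab}-\frac{h}{4\pi G}\,v\,\delta\theta+\Theta_m,\qquad v=\frac{3\mathcal V}{2L}.\tag{29}$$

The first term involves only variations of the conformal class of $\gamma$. No symmetry has been assumed.

For a flat toroidal brane of unit coordinate volume, (14) gives $\Sigma=0$ and

$$\mathcal V=2\int_0^\infty\frac{dz}{(1/a+z/L)^4}=\frac23La^3 .$$

Thus $v=a^3$ is exactly the brane volume. The remaining constraint is $\rho=\rho_c\sin^2\theta$. With matter Hamiltonian $\mathcal H_m=\rho v$, it becomes

$$\mathcal C=-\frac{\rho_cv}{4}\big(2-e^{2i\theta}-e^{-2i\theta}\big)+\mathcal H_m=0 .\tag{30}$$

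As a check, $\partial\mathcal H_m/\partial v=-p$, and Hamilton's equations for (29) and (30) are

$$\dot\theta=\frac{4\pi G}{h}(\rho+p),\qquad \dot v=3Hv,$$

in agreement with (10).

Eq. (30) has the holonomy form proposed in [3]. Since $\theta$ has period $\pi$, canonical quantization of this sector uses periodic wave functions, on which $\hat v=(4\pi iG\hbar/h)\,\partial_\theta$. Its eigenfunctions are $e^{-2ij\theta}$, with integer $j$, and the operators $e^{\pm2i\theta}$ shift $j$ by one. Hence:

> **Result 4.** *The momentum conjugate to $\theta$ is $-hv/4\pi G$, where $v=3\mathcal V/2L$ is a bulk volume. For a flat homogeneous brane, $v$ equals the brane volume, and the reduced theory is the polymer system (30). Its quantization places $v$ on a lattice of spacing*
> $$\Delta v=\frac{8\pi G\hbar}{h}=\hbar\sqrt{\frac{24\pi G}{\rho_c}},\tag{31}$$
> *and the density operator $\rho_c\sin^2\theta$ has spectrum $[0,\rho_c]$.*

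This is the lattice spacing of LQC at the same critical density [4]. For $\rho_c=2\sigma$ it equals $\kappa^2\hbar/2$, and so depends only on the five-dimensional gravitational constant.

### *– Remarks and conclusions*

The bounce and the polymer structure proposed in [3] follow from one five-dimensional action, without a thermodynamic assumption or an expansion. The singularity avoidance extends to closed branes and, for flat branes, to the bulk. Three limitations should be stated.

First, (2) is an effective action chosen for this purpose. The brane matter is ordinary, but the cuscuton selects a foliation and violates the null energy condition in the bulk. The constant $h$ and the periodicity of $\theta$ are inputs. We have not derived them from string theory or Loop Quantum Gravity, and we have quantized only the flat homogeneous sector.

Second, Result 2 concerns flat branes. For closed branes we have proved global hyperbolicity and bounded curvature, but not completeness of bulk geodesics. For $k=-1$, the analogue of (14) has a zero of the lapse when $c<b$, so open branes need a different bulk and are covered only by Result 3. As in the static RS model, the continuation beyond the Poincaré horizons is not unique.

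Third, Result 3 is an a priori bound. It does not establish global existence for inhomogeneous data. Stability under coupled metric and matter perturbations remains open, and (14) gives an explicit background on which to study it.
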